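\documentclass[letterpaper,12pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage{amsmath}

\newcommand{\f}{\frac}
\newcommand{\dk}{\text{dark}}
\newcommand{\vs}{\text{vis}}
\newcommand{\Ms}{M_{\text{Sun}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\Fd}{\mathbf{F}_{\text{drag}}}

\title{Dark gas capture by Wolf-Rayet progenitors and the power of dark jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A component of dark matter charged under an unbroken U(1) could launch its own jet during a gamma-ray burst (GRB). The existing estimate of the ratio of dark to visible jet power requires the dark density near the black hole as an input. We remove this input. We prove an inequality for the dark mass that the progenitor star can capture by gravity alone. It holds for time dependent three dimensional flows with shocks, magnetic fields and arbitrary cooling down to a temperature floor. For a star at rest which returns no energy to the gas, it shows that the Bondi rate is the largest possible long time average. We also show that if the two accretion flows have the same shape, the power ratio equals the density ratio exactly, which corrects the earlier dependence on mass and charge. Together these results bound the power ratio by an explicit multiple of $\rho_\infty\alpha^{-3}(m_p/m_e)^{3/2}$, where $\rho_\infty$ is the galactic density of dark gas and the coupling and masses are those of the dark sector. For Standard Model values, equal jet efficiencies and $\rho_\infty=10\,M_{\text{Sun}}/\text{pc}^3$, the bound is about $5\times10^{-3}$, where the earlier estimate was of order one.}

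\begin{document}
\maketitle
\flushbottom

\section{Introduction}
Dark matter charged under its own unbroken U(1) was studied by Ackerman, Buckley, Carroll and Kamionkowski \cite{Ackerman} and by Feng, Kaplinghat, Tu and Yu \cite{Feng}. Kaplan, Krnjaic, Rehermann and Wells \cite{Kaplan} developed the case in which dark protons and dark electrons bind into atoms. Fan, Katz, Randall and Reece \cite{Fan} showed that a small atomic fraction, known as partially interacting dark matter (PIDM), can cool and settle inside galaxies.

Banks, Fischler, Lorshbough and Tangarife \cite{Banks} proposed a test of PIDM which needs no coupling to the Standard Model other than gravity. The black hole formed in a long gamma-ray burst (GRB) could drive a dark jet by the Blandford-Znajek mechanism \cite{BZ}, and its spin would then change in a way that the visible jet does not account for. They set aside capture by the progenitor star as a source of dark plasma, because the dark particles do not scatter on stellar matter. Fischler, Lorshbough and Tangarife \cite{FLT} suggested that dark gas could collect in baryonic potential wells, but did not compute how much a star acquires.

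Fischler, Jimmy and Lorshbough \cite{FJL} identified Wolf-Rayet galaxies whose star forming regions should hold similar masses of dark and visible gas. Assuming that the two accretion disks have similar geometry and radiate similar fractions of their Eddington luminosities, they estimated
\begin{equation}\label{eq:old}
\f{\dot E_{\text{BZ},\dk}}{\dot E_{\text{BZ},\vs}}\sim\left(\f{m_{p,\vs}}{m_{p,\dk}}\right)^{3/4}\left(\f{\alpha_\vs}{\alpha_\dk}\f{m_{e,\dk}}{m_{e,\vs}}\right)^{1/2}\f{\rho_\dk}{\rho_\vs},
\end{equation}
and then considered $\rho_\dk\sim\rho_\vs$. To our knowledge this remains the only expression for the ratio. The densities in (\ref{eq:old}) are those next to the black hole, however, and their relation to the galactic densities was left in \cite{FJL} as a problem for future simulations.

A dissipative gas can be captured without scattering on the star, since it loses energy in collisions with itself. The classical rates are due to Hoyle and Lyttleton \cite{HL} and Bondi \cite{Bondi}, and they have been used to estimate the mixing of ordinary and mirror matter in stars \cite{Blinnikov,Ciancarella}. Bondi's rate is the largest among steady spherical flows. Foglizzo and Ruffert \cite{FR} found the corresponding local limit on the mass flux in steady adiabatic flows with axial symmetry. Simulations find that vorticity and magnetic fields lower the rate \cite{KMK,IN,Cunningham}. We are not aware of a proof that limits the rate for time dependent flows without symmetry. This is the case that matters here, because gas that is to launch a jet must carry angular momentum and magnetic field.

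The goal of this paper is to express the jet power ratio in terms of the galactic density of dark gas and the dark masses and charge. In section \ref{sec:setup} we state our assumptions about the progenitor and its surroundings. In section \ref{sec:inflow} we prove a sharp bound on the captured mass. In section \ref{sec:jets} we obtain the exact power ratio for two flows of the same shape, which differs from (\ref{eq:old}). We combine the two results in section \ref{sec:GRB} and conclude in section \ref{sec:conclusion}.

\section{Wolf-Rayet Progenitors in a Dark Gas}\label{sec:setup}
A Wolf-Rayet star descends from an O star of at least about $25\,\Ms$ which lives for about 5 Myr \cite{Crowther}. We follow the dark gas around such a star for its lifetime $t_*$, in the rest frame of the star. The gas has density $\rho$, pressure $p$, velocity $\bv$ and dark magnetic field $\bB$. Let $c_0$ be the isothermal sound speed at which it stops cooling, and define
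\begin{equation}
\tau=\f{p}{\rho c_0^2},\qquad r_s=\f{GM_*}{2c_0^2},
\end{equation}
where $M_*$ is the stellar mass. We impose four conditions, all of them in the region $r\geq r_s$:
\begin{enumerate}
\item The gravitational potential is $\Phi=-GM_*/r$ with $M_*$ constant.
\item The gas is a monatomic fluid obeying magnetohydrodynamics. Shocks, viscosity and resistivity are allowed. Heat conduction and radiation forces are neglected.
\item The net rate $\Lambda$ at which thermal energy is lost per unit volume, including losses to ionization, satisfies $(\tau-1)\Lambda\geq0$ and is otherwise arbitrary. Gas crossing $r=r_s$ inward has $\tau\geq1$.
\item Far from the star $\rho\to\rho_\infty$, $\tau\to1$ and $\bv\to\bU$, a constant. The free energy of the disturbance, defined in section \ref{sec:balance}, is finite and none is supplied from infinity.
\end{enumerate}
We assume no symmetry and no steady state. Inside $r_s$ the gas may form a disk, a core or any other structure.

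\subsection{The Temperature Floor}
Atomic cooling shuts off exponentially below a temperature proportional to the binding energy \cite{Rosenberg,Ghalsasi,Roy}. We model this by a floor at $k_BT_0=\theta\,\alpha_\dk^2m_{e,\dk}c^2/2$. The number $\theta$ depends only logarithmically on the other parameters, and $\theta=1/16$ reproduces the familiar $10^4$ K of ordinary hydrogen. For $m_{e,\dk}\ll m_{p,\dk}$ we have $c_0^2=k_BT_0/m_{p,\dk}$, so that
\begin{equation}\label{eq:c0}
c_0=9.0\,(16\theta)^{1/2}\,\xi\ \text{km/s},\qquad \xi\equiv\f{\alpha_\dk}{\alpha_\vs}\left(\f{m_{e,\dk}}{m_{e,\vs}}\f{m_{p,\vs}}{m_{p,\dk}}\right)^{1/2}.
\end{equation}
If dark molecules cool the gas further \cite{Ryan}, everything below holds with the corresponding lower value of $c_0$.

\subsection{Astrophysical Considerations}
In \cite{FJL} about $4.5\%$ of the mass of the primary galaxy reaches the star forming region as PIDM. For a galaxy of $10^{11}\,\Ms$ and a region of radius 150--500 pc, this gives $\rho_\infty\approx9$--$320\,\Ms/\text{pc}^3$. We take as reference values
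\begin{equation}\label{eq:reference}
\rho_\infty=10\,\Ms/\text{pc}^3,\qquad M_*=30\,\Ms,\qquad t_*=5\ \text{Myr},\qquad\theta=1/16.
\end{equation}
Then $r_s\approx160\,\xi^{-2}$ AU, far outside the star for $\xi\lesssim10$. With a geometric atomic cross section, the mean free path is about $10^{-2}(\alpha_\dk/\alpha_\vs)^4(m_{e,\dk}/m_{e,\vs})^3\,r_s$, and condition 2 requires it to be small compared with $r_s$. Condition 1 neglects stellar mass loss and, as in Bondi's problem, the self-gravity of the gas. For $\xi=1$ the Jeans length is about $10^5r_s$. Condition 4 allows disturbances of any amplitude, but it excludes turbulence that fills the whole medium.

\section{Dark Gas Inflow onto the Progenitor}\label{sec:inflow}
We now bound the net mass $M_{\text{cap}}(t)$ that crosses the sphere $r=r_s$ between times $0$ and $t$. The idea is that gas can cross this sphere faster than the Bondi rate only by draining free energy from the exterior, which has a finite supply. We measure that supply with a relative entropy of the kind introduced by Dafermos \cite{Dafermos}.

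\subsection{Free Energy Balance}\label{sec:balance}
Define the energy density and the dimensionless specific entropy by
\begin{equation}
\mathcal E=\f12\rho v^2+\f32p+\rho\Phi+\f{B^2}{8\pi},\qquad s=\f32\ln\tau-\ln\f{\rho}{\rho_\infty}.
\end{equation}
The balance laws for mass, momentum, energy and entropy are
\begin{align}
\partial_t\rho+\nabla\cdot(\rho\bv)&=0,\label{eq:mass}\\
\partial_t(\rho\bv)+\nabla\cdot\Pi&=-\rho\nabla\Phi,\\
\partial_t\mathcal E+\nabla\cdot\left[\rho\bv\left(\tfrac12v^2+\tfrac52c_0^2\tau+\Phi\right)+\bS\right]&=-\Lambda,\\
\partial_t(\rho s)+\nabla\cdot(\rho s\bv)&=\Sigma-\f{\Lambda}{c_0^2\tau}.\label{eq:entropy}
\end{align}
Here $\Pi$ is the total momentum flux, $\bS$ is the sum of the Poynting and viscous energy fluxes, and $\Sigma\geq0$ is the entropy production. Shocks are included by reading these equations in integral form.

Let $\rho_h=\rho_\infty e^{-\Phi/c_0^2}$ be the hydrostatic density profile. We define the free energy density as
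\begin{equation}\label{eq:combination}
\varepsilon=\mathcal E-c_0^2\rho s-\rho\bv\cdot\bU+\left(\tfrac12U^2-\tfrac52c_0^2\right)\rho+c_0^2\rho_h.
\end{equation}
Substituting $\Phi=-c_0^2\ln(\rho_h/\rho_\infty)$ gives
\begin{equation}\label{eq:positive}
\varepsilon=\f12\rho|\bv-\bU|^2+\f{B^2}{8\pi}+\f32c_0^2\rho\,(\tau-1-\ln\tau)+c_0^2\left(\rho\ln\f{\rho}{\rho_h}-\rho+\rho_h\right),
\end{equation}
in which every term is non-negative.

We form the combination (\ref{eq:combination}) of equations (\ref{eq:mass})--(\ref{eq:entropy}) and add the identity $\nabla\cdot(c_0^2\rho_h\bU)=-\rho_h\bU\cdot\nabla\Phi$. The result is
\begin{equation}\label{eq:local}
\partial_t\varepsilon+\nabla\cdot\bJ=-\delta+(\rho-\rho_h)\,\bU\cdot\nabla\Phi,
\end{equation}
where
\begin{align}
\bJ&=\rho\bv\left(b+\tfrac12U^2\right)+\bS-\Pi\cdot\bU+c_0^2\rho_h\bU,\\
b&=\tfrac12v^2+c_0^2\ln\f{\rho}{\rho_h}+c_0^2\chi(\tau),\qquad\chi(\tau)=\tfrac52(\tau-1)-\tfrac32\ln\tau,\label{eq:b}\\
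\delta&=c_0^2\Sigma+\left(1-\f1\tau\right)\Lambda.
\end{align}
Condition 3 and the second law give $\delta\geq0$.

Let $A$ and $D$ be the integrals of $\varepsilon$ and $\delta$ over $r>r_s$, so that $A\geq0$ and $D\geq0$. The precise meaning of condition 4 is that $A$ is finite and that the flux of $\bJ$ through a large sphere tends to zero. We write $\oint$ for the surface integral over $r=r_s$ and $j=-\rho v_r$ for the inward mass flux, so that $\dot M_{\text{cap}}=\oint j$. The drag exerted by the exterior gas on the sphere and its contents is
\begin{equation}
\Fd=\int_{r>r_s}(\rho-\rho_h)\nabla\Phi\,d^3x-\oint\Pi\cdot\hat{\mathbf r}.
\end{equation}
We integrate (\ref{eq:local}) over $r>r_s$. The last term of $\bJ$ has no net flux through the sphere, and so
\begin{equation}
\dot A=\oint\left[S_r-j\left(b+\tfrac12U^2\right)\right]+\bU\cdot\Fd-D.
\end{equation}
Adding $(c_0^2+U^2/2)\dot M_{\text{cap}}$ to both sides, we obtain the exact relation
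\begin{equation}\label{eq:identity}
\f{d}{dt}\left[A+\left(c_0^2+\tfrac12U^2\right)M_{\text{cap}}\right]+D=\oint\left[j\,(c_0^2-b)+S_r\right]+\bU\cdot\Fd.
\end{equation}

\subsection{The Capture Inequality}
On the sphere $\rho_h=e^2\rho_\infty$. We define
\begin{equation}\label{eq:Bondi}
j_*=e^{3/2}\rho_\infty c_0,\qquad \dot M_B=4\pi r_s^2j_*=\pi e^{3/2}\f{G^2M_*^2\rho_\infty}{c_0^3},
\end{equation}
so that $\dot M_B$ is the isothermal Bondi rate.

Consider a point of the sphere where $j>0$. Let $y=-v_r/c_0>0$ and let $\bv_\perp$ be the tangential velocity. Substituting $\rho=j/(c_0y)$ into (\ref{eq:b}) gives
\begin{equation}\label{eq:split}
\f{b}{c_0^2}=\ln\f{j}{j_*}+\f{v_\perp^2}{2c_0^2}+\left[\f{y^2-1}{2}-\ln y\right]+\chi(\tau).
\end{equation}
The bracket is non-negative, with its zero at $y=1$. Since $\chi(1)=0$ and $\chi'>0$ for $\tau>3/5$, we also have $\chi\geq0$ for $\tau\geq1$.\footnote{This is the only use of the second part of condition 3. For arbitrary $\tau$ we have $\chi\geq\chi(3/5)$. If that part is dropped, the bounds hold with $j_*$ and $\dot M_B$ multiplied by $e^{-\chi(3/5)}=e\,(3/5)^{3/2}<1.27$.} Finally, $x(1-\ln x)\leq1$ for all $x>0$. Taking $x=j/j_*$, we find
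\begin{equation}
j\,(c_0^2-b)\leq c_0^2\,j\left(1-\ln\f{j}{j_*}\right)-\f12jv_\perp^2\leq c_0^2j_*-\f12jv_\perp^2.
\end{equation}
At every point of the sphere, the integrand in (\ref{eq:identity}) is therefore at most $c_0^2j_*+w$, where
\begin{equation}\label{eq:w}
w=\begin{cases}\max\left\{0,\ S_r-\tfrac12jv_\perp^2\right\},&j>0,\\[1mm] \max\left\{0,\ S_r+|j|\,(b-c_0^2)\right\},&j\leq0.\end{cases}
\end{equation}
The quantity $W(t)=\int_0^tdt'\oint w$ measures the energy that the interior returns to the exterior through stresses and energetic outflows.

Integrating (\ref{eq:identity}) in time, we conclude that every flow satisfying conditions 1--4 obeys
\begin{equation}\label{eq:capture}
\left(1+\f{U^2}{2c_0^2}\right)M_{\text{cap}}(t)\leq\dot M_Bt+\f{1}{c_0^2}\left[A(0)-A(t)+W(t)+\int_0^t\left(\bU\cdot\Fd-D\right)dt'\right].
\end{equation}
Since $A(t)$ and $D$ are non-negative, either may be dropped. The captured mass can thus exceed $\dot M_Bt$ only at the expense of the initial free energy, the returned energy or the work done by drag, and each unit of excess mass costs an energy of at least $c_0^2$.

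The coefficient $\dot M_B$ cannot be lowered. Bondi's transonic isothermal solution has $U=0$, $\tau=1$ and $b=0$ everywhere, and $j=j_*$ on the sphere. It has $\bJ=0$ and $D=W=0$. Its velocity falls as $r^{-2}$, so $\varepsilon$ falls as $r^{-4}$ and $A$ is finite and constant. This solution gives equality in (\ref{eq:capture}).

\subsection{Stars at Rest}\label{sec:rest}
Rotation and magnetic fields need not contribute to $W$. Where the flow on the sphere is ideal and inward, the Poynting flux is $\bS=[B^2\bv-(\bv\cdot\bB)\bB]/4\pi$, and
\begin{equation}
S_r-\f12jv_\perp^2=-\f{|v_r|}{4\pi}B_\perp^2-\f{B_r}{4\pi}\,\bv_\perp\cdot\bB_\perp-\f{\rho|v_r|}{2}v_\perp^2.
\end{equation}
This quadratic form in $\bB_\perp$ and $\bv_\perp$ is non-positive when $B_r^2\leq8\pi\rho v_r^2$. Hence $w=0$ wherever the inflow speed is at least $1/\sqrt2$ of the radial Alfv\'en speed, however large the tangential velocity and field may be. By (\ref{eq:w}), unmagnetized inviscid gas may also flow back out without contributing, provided $b\leq c_0^2$.

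For $U=0$ and $W=0$, dividing (\ref{eq:capture}) by $t$ gives
\begin{equation}\label{eq:average}
\limsup_{t\to\infty}\f1t\left[M_{\text{cap}}(t)+\f{1}{c_0^2}\int_0^tD\,dt'\right]\leq\dot M_B.
\end{equation}
The Bondi rate is therefore the largest long time average that any such flow can achieve. Persistent dissipation outside $r_s$ lowers the average by at least the mean of $D/c_0^2$.

At finite times we need $A(0)$. The star forms from visible gas that already lay within some radius $R_0>r_s$, so its birth changes the potential only inside $R_0$. We accordingly start with dark gas at rest at $\tau=1$, with negligible magnetic energy, and with $\rho=\rho_\infty$ for $r<R_0$ and $\rho=\rho_h$ outside. For $r_s<r<R_0$, equation (\ref{eq:positive}) gives $\varepsilon=c_0^2\rho_\infty(e^\psi-1-\psi)$ with $\psi=2r_s/r\leq2$. The function $(e^\psi-1-\psi)/\psi^2$ is increasing, so it is at most $(e^2-3)/4$. Using $e^2-3<e^{3/2}$,
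\begin{equation}
\f{A(0)}{c_0^2}\leq4\pi(e^2-3)\rho_\infty r_s^2(R_0-r_s)\leq\dot M_B\f{R_0-r_s}{c_0}.
\end{equation}
The mass initially inside the sphere is $4\pi\rho_\infty r_s^3/3$, which is less than $\dot M_Br_s/c_0$. The total dark mass inside $r_s$ when the star collapses therefore satisfies
\begin{equation}\label{eq:stored}
M_{\text{in}}\leq\dot M_B\left(t_*+\f{R_0}{c_0}\right)+\f{W(t_*)}{c_0^2}.
\end{equation}
For $R_0=1$ pc we have $R_0/c_0\approx0.1\,\xi^{-1}$ Myr, a small correction to $t_*$.

\subsection{Moving Stars}\label{sec:moving}
For $U\neq0$ the inequality (\ref{eq:capture}) contains the drag, which we have not bounded. If the flow is steady, unmagnetized and inviscid apart from shocks, both the drag and $W$ can be eliminated. The local identity (\ref{eq:local}) holds with any constant vector in place of $\bU$. Choosing the zero vector gives $\rho\bv\cdot\nabla b=-\delta\leq0$, so $b$ does not increase along a streamline or across a shock.

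Far upstream $b=U^2/2$. At the point where a streamline first enters the sphere, (\ref{eq:split}) then gives $\ln(j/j_*)\leq U^2/2c_0^2$. All captured gas passes through such a point, and these points cover an area of at most $4\pi r_s^2$. It follows that
\begin{equation}\label{eq:steady}
\dot M_{\text{cap}}\leq e^{U^2/2c_0^2}\,\dot M_B.
\end{equation}
Only the upstream values in condition 4 were used. This is the mass flux argument of \cite{FR}, extended to a cooling gas. Steady subsonic motion can raise the bound by a factor of at most $\sqrt e\approx1.65$.

For $U\gg c_0$ the bound (\ref{eq:steady}) is weak, and we rely instead on published simulations. These are fitted by \cite{RA,KMK}
\begin{equation}\label{eq:fit}
\dot M_{\text{cap}}\approx\f{4\pi G^2M_*^2\rho_\infty}{c_0^3}\f{\left(e^3/16+U^2/c_0^2\right)^{1/2}}{\left(1+U^2/c_0^2\right)^2}\leq\min\left\{\dot M_B,\ \f{4\pi G^2M_*^2\rho_\infty}{U^3}\right\}.
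\end{equation}
We use this empirical formula only in section \ref{sec:obs}.

\section{Visible and Dark Jets}\label{sec:jets}
We next turn to the flow near the black hole, and set $c=1$ in this section. We treat each sector as a perfectly conducting plasma with rest mass density $\rho$, four-velocity $u^\mu$ and field strength $F_{\mu\nu}$. Each separately obeys
\begin{equation}\label{eq:GRMHD}
\begin{gathered}
\nabla_\mu(\rho u^\mu)=0,\qquad\nabla_{[\lambda}F_{\mu\nu]}=0,\qquad F_{\mu\nu}u^\nu=0,\\
\nabla_\mu\left(\rho u^\mu u^\nu+T_{\text{heat}}^{\mu\nu}+T_{\text{EM}}^{\mu\nu}\right)=0.
\end{gathered}
\end{equation}
The two sectors are coupled only by Einstein's equations. The Blandford-Znajek power is the energy flux of the Maxwell tensor $T_{\text{EM}}$ out of the horizon.

There are two standard regimes for the thermal part $T_{\text{heat}}$. In the \emph{trapped regime} photons are carried with the gas, and
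\begin{equation}
T_{\text{heat}}^{\mu\nu}=\f{\Gamma}{\Gamma-1}\,p\,u^\mu u^\nu+p\,g^{\mu\nu},
\end{equation}
where we take the same adiabatic index $\Gamma$ in both sectors. The \emph{scattering regime} describes the inner part of a disk near the Eddington luminosity \cite{SS}. There gas pressure is negligible, $T_{\text{heat}}$ is the stress tensor of radiation with bolometric intensity $I$, and
\begin{equation}\label{eq:transfer}
\mathcal L[I]=\kappa\rho\,\mathcal C[I]+\f{q}{4\pi},\qquad\kappa=\f{\sigma_T}{m_p}\propto\f{\alpha^2}{m_e^2m_p}.
\end{equation}
The transport operator $\mathcal L$ and the Thomson scattering operator $\mathcal C$ are linear and depend only on the metric and $u^\mu$. The source $q$ is the dissipated heat, emitted isotropically in the fluid frame.

For any constant $\lambda>0$, consider the replacement
\begin{equation}\label{eq:scaling}
(\rho,\,p,\,I,\,q)\to\lambda\,(\rho,\,p,\,I,\,q),\qquad F\to\sqrt\lambda\,F,\qquad\kappa\to\kappa/\lambda,
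\end{equation}
with the metric and $u^\mu$ fixed. It multiplies each of the equations (\ref{eq:GRMHD}) and (\ref{eq:transfer}) by a constant, and so maps solutions to solutions, including those with shocks. For a single sector this freedom is well known \cite{Gammie,SS}.

Now take any self-gravitating solution with one sector, and make two copies of it with weights $\lambda_\vs+\lambda_\dk=1$. The total stress tensor is unchanged, so Einstein's equations still hold. We have thus built an exact solution with two sectors, in which the power ratio and the density ratio both equal $\lambda_\dk/\lambda_\vs$ at all times. In the trapped regime the weights are arbitrary. In the scattering regime we start from $\kappa^{-1}=\kappa_\vs^{-1}+\kappa_\dk^{-1}$ and take $\lambda_i=\kappa/\kappa_i$.

We now show that flows of the same shape can have no other ratio. By the same shape we mean that the sectors share $u^\mu$ and that
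\begin{equation}
\rho_\dk=f\rho_\vs,\qquad(p,I)_\dk=f_T\,(p,I)_\vs,\qquad F_\dk=\pm\sqrt{f_B}\,F_\vs
\end{equation}
for some positive constants $f$, $f_T$ and $f_B$. This is a precise form of the geometric assumption made in \cite{FJL}, and the power ratio is $f_B$. Subtracting $f$ times the visible equation of motion from the dark one leaves
\begin{equation}
(f_T-f)\,\nabla_\mu T^{\mu\nu}_{\text{heat},\vs}+(f_B-f)\,\nabla_\mu T^{\mu\nu}_{\text{EM},\vs}=0.
\end{equation}
We exclude the degenerate case in which one of these two forces is a constant multiple of the other throughout the flow, which cannot describe a pressure supported disk with a magnetically driven jet. Then $f_T=f_B=f$, and so
\begin{equation}\label{eq:exact}
\f{\dot E_{\text{BZ},\dk}}{\dot E_{\text{BZ},\vs}}=\f{\rho_\dk}{\rho_\vs}=\f{\dot M_\dk}{\dot M_\vs}.
\end{equation}

No factor involving mass or charge appears. The prefactor in (\ref{eq:old}) was obtained as a ratio of squared sound speeds. However, the thickness of a disk is proportional to its sound speed, so two disks of the same shape have the same sound speed and that ratio is one.

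In the scattering regime the density ratio is itself determined. Subtracting $f$ times the visible version of (\ref{eq:transfer}) from the dark one gives
\begin{equation}
f\,(f\kappa_\dk-\kappa_\vs)\,\rho_\vs\,\mathcal C[I_\vs]+\f{q_\dk-fq_\vs}{4\pi}=0.
\end{equation}
We take the first angular moment in the fluid frame. The isotropic term drops out, and the moment of $\mathcal C$ is minus the radiative flux, which is nonzero in a disk that shines. Hence $f=\kappa_\vs/\kappa_\dk$, and
\begin{equation}\label{eq:Edd}
\f{\dot E_{\text{BZ},\dk}}{\dot E_{\text{BZ},\vs}}=\f{m_{p,\dk}}{m_{p,\vs}}\left(\f{\alpha_\vs}{\alpha_\dk}\f{m_{e,\dk}}{m_{e,\vs}}\right)^2.
\end{equation}
The Eddington luminosity is proportional to $1/\kappa$, so these two disks radiate equal fractions of it. Equation (\ref{eq:Edd}) is therefore the exact ratio for radiation dominated disks under the two assumptions of \cite{FJL}. It depends on mass and charge alone, with no assumption about the densities.

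\section{Consequences for Gamma Ray Bursts}\label{sec:GRB}
A collapsing Wolf-Rayet star feeds its black hole at roughly $0.1\,\Ms$ per second \cite{MW}, which exceeds $L_{\text{edd}}/c^2$ by some fourteen orders of magnitude. Photons are trapped, so (\ref{eq:Edd}) does not apply and the density ratio is set by the supply of dark gas.

Let $M_\dk$ and $M_\vs$ be the rest masses accreted during the burst, and write the jet energies as $E_i=\eta_iM_ic^2$. The ratio of the powers averaged over the burst is
\begin{equation}\label{eq:ratio}
\mathcal R=\f{E_\dk}{E_\vs}=\f{\eta_\dk}{\eta_\vs}\f{M_\dk}{M_\vs}.
\end{equation}
For flows of the same shape, (\ref{eq:exact}) gives $\eta_\dk=\eta_\vs$. We keep the efficiencies explicit in order to cover flows of different shape, as well as neutrino cooling of the visible disk.

Dark gas at the galactic density cannot supply a significant jet. At $10\,\Ms/\text{pc}^3$, the entire region from which light can reach the black hole in 100 s holds only $4\times10^{-17}\,\Ms$. The gas must have been gathered beforehand. For any burst shorter than $r_s/c\approx8\times10^4\,\xi^{-2}$ s, causality gives $M_\dk\leq M_{\text{in}}$. For a star at rest with $W=0$, equations (\ref{eq:stored}) and (\ref{eq:ratio}) then yield
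\begin{equation}\label{eq:bound}
\mathcal R\leq\pi e^{3/2}\,\f{\eta_\dk}{\eta_\vs}\,\f{G^2M_*^2\rho_\infty}{c_0^3M_\vs}\left(t_*+\f{R_0}{c_0}\right).
\end{equation}

To evaluate this we drop the small term $R_0/c_0$ and insert (\ref{eq:c0}). The captured mass is at most
\begin{equation}\label{eq:N}
\dot M_Bt_*=1.6\times10^{-2}\,\f{\mathcal N}{\xi^3}\,\Ms,\qquad\mathcal N\equiv\f{\rho_\infty}{10\,\Ms/\text{pc}^3}\left(\f{M_*}{30\,\Ms}\right)^2\f{t_*}{5\ \text{Myr}}\,(16\theta)^{-3/2},
\end{equation}
and we arrive at
\begin{equation}\label{eq:final}
\mathcal R\lesssim5.4\times10^{-3}\,\mathcal N\,\f{\eta_\dk}{\eta_\vs}\,\f{3\,\Ms}{M_\vs}\left(\f{\alpha_\vs}{\alpha_\dk}\right)^3\left(\f{m_{p,\dk}}{m_{p,\vs}}\f{m_{e,\vs}}{m_{e,\dk}}\right)^{3/2}.
\end{equation}
The density near the black hole no longer appears. For a star in steady motion, (\ref{eq:steady}) multiplies the right hand side by $e^{U^2/2c_0^2}$. The bound is reached if the star captures gas at the Bondi rate and the black hole accretes all of it during the burst.

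The dependence on the masses is opposite to that of (\ref{eq:old}). For example, a dark proton ten times heavier than ours lowers (\ref{eq:old}) by a factor of 5.6 but raises (\ref{eq:final}) by a factor of 32, because heavier atoms move more slowly and are more easily captured. With $M_\vs=3\,\Ms$ and equal efficiencies, a dark jet as powerful as the visible one requires $\xi\lesssim0.18\,\mathcal N^{1/3}$.

\subsection{Observational Prospects}\label{sec:obs}
The estimates in this subsection combine our bound with published simulations. By (\ref{eq:scaling}), simulations of non-radiative accretion apply unchanged to a dark flow in the trapped regime. The most efficient flows are magnetically arrested. They reach $\eta\approx1.3$--$1.4$ at high spin \cite{TNM,Narayan}, and they change the spin parameter $a$ of a black hole of mass $M_{\text{BH}}$ by up to about $10/M_{\text{BH}}$ per unit accreted mass \cite{Narayan}. With (\ref{eq:N}), the dark jet energy and the dark contribution to the change in spin satisfy
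\begin{equation}\label{eq:spin}
E_\dk\lesssim3\times10^{52}\,\eta_\dk\f{\mathcal N}{\xi^3}\ \text{erg},\qquad|\Delta a|\lesssim0.03\,\f{\mathcal N}{\xi^3}\,\f{5\,\Ms}{M_{\text{BH}}}.
\end{equation}
An efficient dark flow could therefore still rival an inefficient visible one. Gravitational capture alone also leaves room for the change $|\Delta a|\sim0.01$ that was the target in \cite{Banks}. Detecting such an anomaly for a $5\,\Ms$ black hole would imply $\xi\lesssim1.5\,\mathcal N^{1/3}$. This is a constraint on mass and charge which requires no knowledge of the density of the dark disk.

The motion of the star gives a second requirement, which is independent of the particle physics. For the values (\ref{eq:reference}), the fit (\ref{eq:fit}) limits the captured mass to $1.1\times10^{-2}\,(10\ \text{km/s}/U)^3\,\Ms$. A change $|\Delta a|\geq0.01$ then needs $U\lesssim U_0=13$ km/s. If the relative velocities are Maxwellian with one dimensional dispersion $\sigma_U$, the fraction of progenitors this slow is at most $\sqrt{2/\pi}\,(U_0/\sigma_U)^3/3$. This is about $2\%$ for $\sigma_U=30$ km/s and $0.06\%$ for $\sigma_U=100$ km/s. A fifth criterion should thus be added to the four used to select galaxies in \cite{FJL}: the dark gas should be nearly at rest relative to the young stars, as it could be in a corotating dark disk.

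\section{Conclusions}\label{sec:conclusion}
Using GRBs to probe a decoupled sector requires a link between the dark gas in a galaxy and the dark gas at the black hole. We have supplied one with the capture inequality (\ref{eq:capture}), which holds without symmetry or a steady state and has the best possible coefficient. Its consequence (\ref{eq:average}), that the Bondi rate is the largest long time average in the absence of feedback, applies equally to ordinary gas.

We have also found that two accretion flows of the same shape have a power ratio equal to their density ratio. Mass and charge enter only by fixing that density ratio. Near the Eddington luminosity they do so through the opacity, which gives (\ref{eq:Edd}). In a GRB they do so through the temperature to which the dark gas can cool, which gives the bound (\ref{eq:final}). These two expressions replace (\ref{eq:old}).

Our result for GRBs is an upper bound. We have not shown that the captured gas retains enough angular momentum and magnetic flux to launch a jet. The suppression at supersonic speeds rests on the fit (\ref{eq:fit}) and is not proved here. A progenitor born inside a collapsing dark cloud, or one whose dark radiation reheats its surroundings, lies outside our conditions and would need a separate treatment.

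\end{document}
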